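# A short proof of the Lusztig parametrization of twisted Mirković–Vilonen cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Shen and Weng proved that Mirković–Vilonen (MV) cycles in a tamely twisted affine Grassmannian are parametrized by Lusztig data, and that a change of reduced word acts by Lusztig's transformation. We give a short proof for all special parahorics and all tame characteristics. Irreducibility and dimension follow from one induction, which rotates the reduced word. For the change of word we prove only an inequality, and counting turns it into an equality. The only matrices we compute with have size at most three.

## 1. The theorem

Let $\Bbbk$ be an algebraically closed field, $K=\Bbbk((t))$ and $O=\Bbbk[[t]]$. Let $G$ be a pinned, simply laced simple group, either simply connected or adjoint. Write $H$ for its maximal torus, $W$ for its Weyl group, $U^\pm$ for its maximal unipotent subgroups, and $x_i,y_i$ for its simple root subgroups. Let $\rho$ be half the sum of the positive roots, and put $U_w=wU^-w^{-1}$.

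Let $\tau$ be a diagram automorphism whose order $r$ is invertible in $\Bbbk$. **We allow $r=1$.** Let $(m,h)$ be one of the following:

- $(r,0)$;
- $(2,\check\omega_1+\check\omega_{2l-1})$ in type $A_{2l-1}^{(2)}$, or $(2,\check\omega_l+\check\omega_{l+1})$ in type $D_{l+1}^{(2)}$;
- $(4,\check\omega_l+\check\omega_{l+1})$ in type $A_{2l}^{(2)}$.

Fix a primitive $m$-th root of unity $\epsilon$ and put $\bar f(t)=f(\epsilon^{-1}t)$. Let $\sigma$ be the automorphism of $G(K)$ obtained by composing $\tau\circ\mathrm{Ad}\,h(\epsilon)$ with $f\mapsto\bar f$. In particular,
$$\sigma(y_i(f))=y_{\tau i}(\epsilon^{-\alpha_i(h)}\bar f).\tag{1}$$
The twisted affine Grassmannian is
$$X=G(K)^\sigma/G(O)^\sigma\ \subset\ \mathrm{Gr}=G(K)/G(O).$$
For $r>1$ this is the setting of [HSW], which covers all special parahorics.

Since $\tau$ permutes a basis of $X_*(H)$, the map $\sum_{s=0}^{m-1}\tau^s$ identifies the coinvariants $X_*(H)_\tau$ with a sublattice $\Lambda\subset X_*(H)^\tau$. Under this identification the simple roots of $M=\check G^\tau$ are
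$$\gamma_J=m_J\sum_{i\in J}\check\alpha_i,\qquad m_J=m/|J|,$$
where $J$ runs over the $\tau$-orbits of nodes. Note that $\langle\rho,\gamma_J\rangle=m$.

Let $L_J$ be the standard Levi subgroup of $J$, and $s_J$ the longest element of its Weyl group. The $s_J$ are the simple reflections of $W^\tau$. The orbit $\{l,l+1\}$ in type $A_{2l}^{(2)}$ is called *exceptional*. All other orbits consist of non-adjacent nodes and are called *standard*.

Put $e_\nu=t^\nu G(O)$. For $w\in W^\tau$ and $\nu\in\Lambda$ put
$$T^w_\nu=U_w(K)^\sigma e_\nu,\qquad T_\nu=T^e_\nu,\qquad S_\nu=T^{w_0}_\nu.$$
For a reduced word $\mathbf j=(J_1,\dots,J_N)$ of $w_0\in W^\tau$ and a *Lusztig datum* $n\in\mathbb N^N$, put
$$v_k=s_{J_1}\cdots s_{J_k},\qquad \nu_k=\sum_{j\le k}n_j\,v_{j-1}\gamma_{J_j},\qquad A^{\mathbf j}(n)=\bigcap_{k=0}^N T^{v_k}_{\nu_k}.$$
The *weight* of $n$ is $\nu_N$. There are finitely many data of each weight. Let $R_{\mathbf j}^{\mathbf j'}$ be Lusztig's transformation for $M$, recalled in §2.2.

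**Theorem** ([HSW, Theorem 1.1]). *Let $\mu\in\sum_J\mathbb N\gamma_J$.*

1. *The sets $A^{\mathbf j}(n)$ with $n$ of weight $\mu$ partition $S_\mu\cap T_0$. Each is irreducible of dimension $\langle\rho,\mu\rangle/m$. Their closures are the irreducible components of $\overline{S_\mu\cap T_0}$, each occurring once.*
2. *We have $\overline{A^{\mathbf j}(n)}=\overline{A^{\mathbf j'}(n')}$ if and only if $n'=R_{\mathbf j}^{\mathbf j'}(n)$. In that case $A^{\mathbf j}(n)\cap A^{\mathbf j'}(n')$ is open and dense in both.*

### Previous work

For split groups over $\mathbb C$ the theorem is due to Kamnitzer [Kam]. Other approaches to the split case are those of Ehrig [E] and McNamara [Mc]. Van den Hove [vdH] described twisted MV cycles by LS galleries.

The only proof I know in the twisted case is that of Hong, Shen and Weng [HSW]. It parametrizes the strata using the twist map and generalized minors, and counts components using the ramified geometric Satake equivalence. It then computes each twisted rank two change of coordinates and checks that leading terms do not cancel generically. In type $D_4^{(3)}$ this check uses a computer.

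### What is new

The theorem is theirs, and the contribution here is the proof. It has two ingredients.

- One induction (Proposition 3) gives both irreducibility and dimension. It replaces the twist map, the generalized minors and the Satake equivalence.
- An inequality suffices to identify the change of word (§5). So no twisted change of coordinates is computed, and cancellation never has to be ruled out.

We use no result of [HSW], and we do not assume Kamnitzer's theorem. The inputs, listed in §2, are basic facts about Iwasawa decompositions and the standard description of $R$. The twist-map coordinates of [HSW] are not part of the theorem, and we do not recover them.

Several ideas are borrowed. Parabolic retractions were applied to MV cycles by Braverman and Gaitsgory [BG]. Treating one root at a time is the Gindikin–Karpelevich method (compare [Mc]), and rotating the word imitates Saito's crystal reflections [S]. Folding of Lusztig data and MV polytopes appears in [L], [H] and [NS].

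## 2. Background

### 2.1. Iwasawa decompositions

All spaces are reduced. "Irreducible" includes nonempty and of finite type. We use four standard facts; see [MV, §3], [Z, §5.3] and, for twisted groups, [ALRS, §§2–3].

**(F1)** For $w\in W$ we have $\mathrm{Gr}=\bigsqcup_\nu U_w(K)e_\nu$. Write $\mu_w(x)=\nu$ if $x\in U_w(K)e_\nu$. This orbit is locally closed. On its closure $\mu_w\succeq_w\nu$, which means that $\langle w\omega_i,\mu_w-\nu\rangle\ge0$ for all fundamental weights $\omega_i$.

**(F2)** Let $V=U_w\cap L$ for a Levi subgroup $L\supset H$, and put $V^{<0}=\ker\big(V(\Bbbk[t^{-1}])\to V(\Bbbk)\big)$. The orbit map $t^\nu V^{<0}t^{-\nu}\to V(K)e_\nu$ is an isomorphism of ind-varieties. Since $G^{<0}\cap G(O)=1$, it follows that $U^+(K)e_\nu\cap U^-(K)e_\nu=\{e_\nu\}$.

**(F3)** Let $P=Q\rtimes L$ be a parabolic subgroup with $L\supset H$. The *retraction* $r_P:\mathrm{Gr}\to L(K)e_0$ sends $qge_0$ to $ge_0$, for $q\in Q(K)$ and $g\in L(K)$. It is $Q(K)$-invariant and $L(K)$-equivariant. If $U_w\subset P$, then $\mu_w\circ r_P=\mu_w$, and $r_P$ is a morphism on each $U_w(K)$-orbit.

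**(F4)** The space $X$ is ind-projective, so we may regard it as a closed subset of $\mathrm{Gr}$. For $w\in W^\tau$ we have $X=\bigsqcup_{\nu\in\Lambda}T^w_\nu$, and hence $T^w_\nu=\{x\in X:\mu_w(x)=\nu\}$. Since the parahoric is special, for $w\in W^\tau$ and $\nu\in\Lambda$ there is a $g\in G(K)^\sigma$ that normalizes $H$, represents $w$, and sends $e_0$ to $e_\nu$. It satisfies
$$\mu_{wv}(gx)=\nu+w\mu_v(x)\qquad(v\in W).$$
We call its action *transport by $(w,\nu)$*.

Suppose that $P$, $L$ and $w$ are $\tau$-stable and that $\nu\in\Lambda$. The factorizations in (F2) and in $U_w=Q\rtimes V$ are unique, so they pass to $\sigma$-fixed points. Thus the $\sigma$-fixed elements in (F2) parametrize $V(K)^\sigma e_\nu$, and $r_P(T^w_\nu)=V(K)^\sigma e_\nu$ when $U_w\subset P$.

### 2.2. Lusztig's transformations

For any finite root system, $R_{\mathbf j}^{\mathbf j'}$ is a weight-preserving bijection of $\mathbb N^N$, and $R_{\mathbf j'}^{\mathbf j''}R_{\mathbf j}^{\mathbf j'}=R_{\mathbf j}^{\mathbf j''}$. We use the following description, due to Lusztig and to Berenstein and Zelevinsky [BZ, Theorem 5.2 and Proposition 7.1].

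Take a complex group whose *coroots* form the given root system. Then $R_{\mathbf j}^{\mathbf j'}$ is the tropicalization of the subtraction-free birational map $a\mapsto a'$ defined by
$$x_{J_1}(a_1)\cdots x_{J_N}(a_N)=x_{J'_1}(a'_1)\cdots x_{J'_N}(a'_N).\tag{2}$$

Explicitly, a braid move changes only the entries that it involves, which we number from $1$. A move of length $2$ swaps them. A move of length $3$ gives
$$n'=(n_2+n_3-p,\ p,\ n_1+n_2-p),\qquad p=\min(n_1,n_3).$$
For a move of length $2d$ with $d=2,3$, let $[c_1,c_2,\dots]$ denote the minimum of $\sum_s c_sn_{k_s}$ over all $1\le k_1<k_2<\dots\le2d$ with $k_s\equiv s\pmod 2$. The labels L and S say whether the first letter, before the move, is a long or a short simple root.

- **(4L)** With $p=([2,1],[1,1])$,
 $n'=(n_2+2n_3+n_4-p_1,\ p_1-p_2,\ 2p_2-p_1,\ n_1+n_2+n_3-p_2)$.
- **(4S)** With $p=([1,1],[1,2])$,
 $n'=(n_2+n_3+n_4-p_1,\ 2p_1-p_2,\ p_2-p_1,\ n_1+2n_2+n_3-p_2)$.
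- **(6L)** With $p=([3,2,3,1],[2,2,3,1],[3,3,6,2],[1,1,2,1])$,
 $n'=(n_2+3n_3+2n_4+3n_5+n_6-p_1,\ p_1-p_2,\ 3p_2-p_1-p_3,\ p_3-p_2-p_4,\ 3p_4-p_3,\ n_1+n_2+2n_3+n_4+n_5-p_4)$.
- **(6S)** With $p=([1,2,1,1],[2,6,3,3],[1,3,2,2],[1,3,2,3])$,
 $n'=(n_2+n_3+2n_4+n_5+n_6-p_1,\ 3p_1-p_2,\ p_2-p_1-p_3,\ 3p_3-p_2-p_4,\ p_4-p_3,\ n_1+3n_2+2n_3+3n_4+n_5-p_4)$.

Terms that are convex combinations of other terms have been omitted from the minima. These are the formulas with which [HSW] state the theorem. We need the last four only to observe that S and L differ by a rescaling.

Let $\delta_J$ be the sum of the positive coroots of $L_J$. Then $2\gamma_J=\kappa_J\delta_J$, where $\kappa_J=2m_J$ for standard $J$ and $\kappa_J=m_J$ for exceptional $J$. Fix a reduced word in $W$ for each $s_J$, taking $(l,l+1,l)$ in the exceptional case.

Define the *unfolding* $(\hat{\mathbf j},\hat n)$ of $(\mathbf j,n)$ as follows. Replace each letter $J_k$ by the word for $s_{J_k}$, and give every letter of that word the entry $\kappa_{J_k}n_k$. The result is a Lusztig datum for $\check G$ whose vertex at $v_k$ is $2\nu_k$. The factor $2$ serves only to avoid half-integers.

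**Lemma 1.** *Unfolding intertwines the Lusztig transformations of $M$ and of $\check G$.*

*Proof.* The $\delta_J$ are the simple coroots of the complex group $G_{\mathbb C}^\tau$. Let $R^\delta$ denote the transformations of the root system they span. Unfolding first rescales the entries and then repeats them.

*Repeating intertwines $R^\delta$ with the transformations of $\check G$* (compare [L, §1.8]). The simple root subgroups of $G_{\mathbb C}^\tau$ are $\prod_{i\in J}x_i(a)$ for standard $J$, and $x_l(a)x_{l+1}(2a)x_l(a)$ for exceptional $J$. So (2) for $G_{\mathbb C}^\tau$ is a specialization of (2) for $G_{\mathbb C}$. Now tropicalize, which forgets the constant $2$.

*The rescaling $n_k\mapsto\kappa_{J_k}n_k$ intertwines $R$ with $R^\delta$* (compare Kashiwara's similarity of crystals [Kas]). It suffices to treat a braid move in two letters $J,J'$, in one direction. For length $2$ this is clear. For length $3$ we have $\kappa_J=\kappa_{J'}$, and the formula is homogeneous.

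For length $2d$, let the move start with $J$, where $\gamma_J$ is long. Either $|J|=1$ and $|J'|=d$, or $J'$ is exceptional and $|J|=d=2$. In both cases $\kappa_J=d\kappa_{J'}$ and $\delta_J$ is short. Multiply the odd-numbered inputs of formula S by $d$. Its vectors $p$ and $n'$ become those of formula L with the even-numbered entries multiplied by $d$. By homogeneity, this is the claim. ∎

## 3. Rank one

Write $|f|\in\mathbb N$ for the order of the pole of $f\in K$, so that $|f|=0$ on $O$. In $SL_2$ we have $\mu_s(y(f)e_0)=|f|\check\alpha$.

Let $g\in SL_3(K)$. The $w(1)$-th coordinate of $\mu_w(ge_0)$ is the least valuation in row $w(1)$ of $g$. The $w(3)$-th coordinate is minus the least valuation in column $w(3)$ of $g^{-1}$. Indeed, both quantities are invariant under $U_w(K)\times SL_3(O)$, and both are correct for $g=t^\nu$. For
$$u=\begin{pmatrix}1&0&0\\a&1&0\\c&b&1\end{pmatrix},\qquad u^{-1}=\begin{pmatrix}1&0&0\\-a&1&0\\ab-c&-b&1\end{pmatrix},$$
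the point $ue_0$ therefore has
$$\mu_{s_1}=|a|\check\alpha_1,\qquad \mu_{s_2}=|b|\check\alpha_2,\qquad \mu_{s_1s_2s_1}=\max(|a|,|ab-c|)\,\check\alpha_1+\max(|b|,|c|)\,\check\alpha_2.\tag{3}$$

Let $\phi$ denote the substitution $t\mapsto t^2$, on $G(K)$ and on $\mathrm{Gr}$. It doubles every $\mu_w$ and commutes with retractions. The *edge lengths* of a point along a reduced word in $W$ are the numbers $q$ defined by $\mu_{ws_i}-\mu_w=q\,w\check\alpha_i$, for consecutive partial products $w$ and $ws_i$.

**Lemma 2.** *Let $J$ be an orbit and $V=U^-\cap L_J$.*

*(a) On $V(K)^\sigma e_0$ the function $\mu_{s_J}$ takes values in $\mathbb N\gamma_J$. The locus $C_J(n)$ where it equals $n\gamma_J$ is irreducible of dimension $n$.*

*(b) Let $\lambda\in\Lambda$ satisfy $d:=\langle\alpha_i,\lambda\rangle\ge0$ for $i\in J$. The orbit of $e_0$ under the stabilizer of $e_\lambda$ in $V(K)$ is an affine space. The same holds for $V(K)^\sigma$, and then the dimension is $\langle\rho-s_J\rho,\lambda\rangle/m$.*

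*(c) The set $\phi(C_J(n))$ lies in an irreducible subvariety $\hat C\subset V(K)e_0$ on which $\mu_{s_J}=2n\gamma_J$. On a nonempty open subset $\hat C^\circ\subset\hat C$, all edge lengths along the word for $s_J$ equal $\kappa_Jn$.*

*Proof.* By (F2) we take all matrix entries in $t^{-1}\Bbbk[t^{-1}]$. We will find free coordinates $\xi_1,\xi_2,\dots$ on $V(K)^\sigma e_0$ such that $\mu_{s_J}=n\gamma_J$, where $n$ is the index of the last nonzero coordinate ($n=0$ if there is none). This proves (a). Put $q=\kappa_Jn$.

*Standard $J$.* The point $\prod_{i\in J}y_i(f_i)e_0$ has $\mu_{s_J}=\sum|f_i|\check\alpha_i$. In all our cases $\epsilon^{|J|\alpha_i(h)}=1$. So by (1), a $\sigma$-fixed point is determined by one $f_i$, which is an arbitrary polynomial in $t^{-m_J}$ without constant term. All the $|f_i|$ are then equal. Let $\xi_j$ be the coefficient of $t^{-jm_J}$.

In (b), $m_J$ divides $d$ by the definition of $\Lambda$. The orbit is given by $|f_i|\le d$, and its fixed part has dimension $d/m_J=|J|d/m$, as required. For (c), let $\hat C=\hat C^\circ$ be given by $|f_i|=q$ for all $i\in J$.

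*Exceptional $J$.* Here $\operatorname{char}\Bbbk\ne2$. Write $u=\exp(aE_{21}+bE_{32}+zE_{31})$, so that $z=c-ab/2$. Put $\eta=\epsilon^{-\alpha_l(h)}$. By (1) and $E_{31}=[E_{32},E_{21}]$,
$$\sigma(a,b,z)=(\eta\bar b,\ \eta\bar a,\ -\eta^2\bar z).$$
The fixed points are thus given by $b=\eta\bar a$ together with these conditions:

- if $m=2$, then $a$ is arbitrary and $z$ is odd in $t$;
- if $m=4$, then $a$ is odd in $t$ and $z$ is a polynomial in $t^{-4}$.

Give the coefficient of $t^{-j}$ in $a$ the index $2j/m_J$, and the coefficient of $t^{-j}$ in $z$ the index $j/m_J$. In both cases, every positive integer is the index of exactly one free coefficient. These are the $\xi$'s. In particular $|ab|=2|a|$ differs from $|z|$ unless both are zero, so
$$|c|=|ab-c|=\max(2|a|,|z|)=nm_J.\tag{4}$$
By (3), $\mu_{s_J}=n\gamma_J$.

In (b), the orbit is given by $|a|,|b|\le d$ and $|z|\le2d$. Its fixed part has dimension $2d/m_J=4d/m$, as required. For (c), put
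$$\hat C=\{\,|a|,|b|\le q,\ \ |c|=|ab-c|=2q\,\},\qquad \hat C^\circ=\hat C\cap\{|a|=q\}.$$
Both are nonempty open subsets of one affine space. By (4), $\hat C$ contains $\phi(C_J(n))$. By (3), $\mu_{s_J}=2n\gamma_J$ on $\hat C$, and the edge lengths on $\hat C^\circ$ are $(q,q,q)$. ∎

## 4. The strata are the components

Fix $\mathbf j$ and $n$, and put $\mu=\nu_N$. For $1\le k\le N$, let $P_k$ be the parabolic subgroup generated by $H$, $U_{v_{k-1}}$ and $U_{v_k}$. Its Levi factor is $L_k=v_{k-1}L_{J_k}v_{k-1}^{-1}$, and its unipotent radical is $U_{v_{k-1}}\cap U_{v_k}$. Let $r_k$ be its retraction.

We need the next statement for $X$ now, and for $\mathrm{Gr}$ in §5.

**Proposition 3.** *Let $(Y,\Gamma)$ be either $(X,G(K)^\sigma)$ or $(\mathrm{Gr},G(K))$. For each $k$, let $C_k\subset Y\cap L_k(K)e_0$ be an irreducible subvariety on which $\mu_{v_{k-1}}=\nu_{k-1}$ and $\mu_{v_k}=\nu_k$. Then*
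$$F=\{x\in Y: r_k(x)\in C_k\text{ for }1\le k\le N\}$$
*is irreducible. If $Y=X$ and $\dim C_k=n_k$ for all $k$, then $\dim F=\langle\rho,\mu\rangle/m$.*

*Proof.* Continue the word for another half turn, with edges of length zero. That is, for $1\le k\le N$ put
$$v_{N+k}=v_kw_0,\qquad \nu_{N+k}=\mu,\qquad C_{N+k}=\{e_\mu\}.$$
Define $P_{N+k}$ and $r_{N+k}$ as before, so that $P_{N+k}$ is opposite to $P_k$. For $0\le j\le N$ put
$$F_j=\{x\in Y:r_k(x)\in C_k\text{ for }j<k\le j+N\}.$$
By (F3), $\mu_{v_k}=\nu_k$ on $F_j$ for $j\le k\le j+N$, and $F_j$ is locally closed. We have $F_0=F$, and $F_N=\{e_\mu\}$ by (F2).

We show by descending induction that $F_j$ is irreducible and, under the dimension hypothesis, that
$$m\dim F_j=\langle v_j\rho,\ \mu-\nu_j\rangle.\tag{5}$$
Assume this for some $j\ge1$. The conditions common to $F_{j-1}$ and $F_j$ define
$$Z=\{x\in Y:\ \mu_{v_k}(x)=\nu_k\ \ (j\le k<j+N),\quad r_k(x)\in C_k\ \ (j<k<j+N)\}.$$

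Let $\mathsf V=\Gamma\cap(L_j\cap U_{v_j})(K)$. Since $\mathbf j$ is reduced, $L_j\cap U_{v_j}$ lies in $U_{v_k}$ for $j\le k<j+N$. Hence it lies in the unipotent radical of $P_k$ for $j<k<j+N$. So $\mathsf V$ preserves $Z$. The two opposite retractions onto $L_j$ give $\mathsf V$-equivariant morphisms
$$\pi=r_j:Z\to\mathsf Ve_{\nu_j},\qquad \pi'=r_{j+N}:Z\to\mathsf Ve_\mu,$$
with $F_{j-1}=\pi^{-1}(C_j)$ and $F_j=\pi'^{-1}(e_\mu)$.

By (F2), the orbit maps from $\mathsf V$ onto the two targets have sections. So $\pi$ and $\pi'$ are trivial fibrations. In particular
$$F_{j-1}\cong C_j\times E,\qquad\text{where }E=\pi^{-1}(e_{\nu_j}).\tag{6}$$

It remains to compare the two fibres $E$ and $F_j$. Let $\lambda$ be a large multiple of $v_j\gamma_{J_j}$, and let $\mathsf V_\lambda$ be the stabilizer of $e_\lambda$ in $\mathsf V$. As $\lambda$ grows, these groups contain any given subset of $\mathsf V$ with bounded poles. So we may assume that $\mathsf V_\lambda$ contains the stabilizers of $e_{\nu_j}$ and $e_\mu$. Since $F_j$ is of finite type, we may also assume that $\pi(F_j)\subset\mathsf V_\lambda e_{\nu_j}$.

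Write any $x\in Z$ as $uf$ with $u\in\mathsf V$ and $f\in F_j$. Then
$$\pi(x)\in\mathsf V_\lambda e_{\nu_j}\iff u\in\mathsf V_\lambda\iff\pi'(x)\in\mathsf V_\lambda e_\mu.$$
Consequently
$$\mathsf V_\lambda e_{\nu_j}\times E\ \cong\ \mathsf V_\lambda e_\mu\times F_j.\tag{7}$$
For $\nu\in\{\nu_j,\mu\}$, Lemma 2(b) and transport by $(v_j,\nu)$ show that $\mathsf V_\lambda e_\nu$ is an affine space. So $E$ is irreducible by (7), and $F_{j-1}$ is irreducible by (6).

If $Y=X$, the same lemma gives $m\dim\mathsf V_\lambda e_\nu=\langle v_j\rho-v_{j-1}\rho,\lambda-\nu\rangle$. Then (5) and (7) give
$$m\dim E=\langle v_{j-1}\rho,\ \mu-\nu_j\rangle.$$
Adding $m\dim C_j=mn_j=\langle v_{j-1}\rho,\nu_j-\nu_{j-1}\rangle$ gives (5) for $j-1$. ∎

**Proof of Theorem (1).** Let $x\in X$. Apply Lemma 2(a), after transport, to $r_k(x)$. This gives
$$\mu_{v_k}(x)-\mu_{v_{k-1}}(x)\in\mathbb N\,v_{k-1}\gamma_{J_k}.$$
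So the sets $A^{\mathbf j}(n)$ of weight $\mu$ partition $S_\mu\cap T_0$.

Let $g_k$ be the transport by $(v_{k-1},\nu_{k-1})$. By (F3),
$$A^{\mathbf j}(n)=\{x\in X:r_k(x)\in g_kC_{J_k}(n_k)\text{ for all }k\}.\tag{8}$$
By Proposition 3, this set is irreducible of dimension $\langle\rho,\mu\rangle/m$. We thus have a finite partition into locally closed irreducible sets of equal dimension. Their closures are therefore distinct and are the irreducible components. ∎

## 5. Changing the word

Fix $\mu$ and two reduced words $\mathbf j,\mathbf j'$. By part (1), the equation
$$\overline{A^{\mathbf j}(n)}=\overline{A^{\mathbf j'}(\theta n)}$$
defines a bijection $\theta$ between the two finite sets of Lusztig data of weight $\mu$. Both strata are open in their common closure, so $A^{\mathbf j}(n)\cap A^{\mathbf j'}(\theta n)$ is open and dense in each. We must show that $\theta$ equals $R=R_{\mathbf j}^{\mathbf j'}$, which is a bijection between the same two sets.

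**Counting principle.** *If a real function $f$ satisfies $f(\theta n)\le f(Rn)$ for all $n$ of weight $\mu$, then equality holds for all such $n$.*

Indeed, the two sides have the same sum over $n$. The same holds with the inequality reversed.

### 5.1. The case $r=1$

Both $\theta$ and $R$ are compatible with composition, so it suffices to treat one braid move. Put $n'=\theta n$ and choose $x\in A^{\mathbf j}(n)\cap A^{\mathbf j'}(n')$. Both data are read off from the $\mu_w(x)$, so they agree outside the move. For a move of length $2$, equality of the weights forces the two remaining entries to be swapped.

For a move of length $3$, number its entries $1,2,3$. Retract $x$ to the Levi subgroup of type $A_2$ belonging to the move, and transport the initial vertex of the move to $(e,0)$. We obtain a point $ue_0$ as in (3), with
$$n_1=|a|,\qquad n_1'=|b|,\qquad n_1+n_2=\max(|a|,|ab-c|),\qquad n_2+n_3=\max(|b|,|c|).$$
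Now
$$|a|+|b|\le\max(|a|,|b|,|c|,|ab-c|).$$
This is trivial if $|a|$ or $|b|$ is zero. Otherwise the left side is $|ab|$, and $ab=c+(ab-c)$. Hence $n_1+n_1'\le n_2+\max(n_1,n_3)$, that is,
$$n_1'\le n_2+n_3-\min(n_1,n_3)=(Rn)_1.$$
By the counting principle, $n_1'=(Rn)_1$. The weight determines the other two entries. So $\theta=R$, and the theorem holds for $\mathrm{Gr}$ in every characteristic.

### 5.2. The general case

Write $A_{\mathrm{Gr}}$ for the strata of $\mathrm{Gr}$. We claim that
$$\phi\big(A^{\mathbf j}(n)\big)\subset\overline{A_{\mathrm{Gr}}^{\hat{\mathbf j}}(\hat n)}.\tag{9}$$
Let $\hat C_k^\circ\subset\hat C_k$ be the varieties of Lemma 2(c) for $(J_k,n_k)$, translated by $\phi(g_k)$. Apply Proposition 3 to both families, with $Y=\mathrm{Gr}$ and the datum $2n$. We obtain irreducible sets $\hat F^\circ\subset\hat F$.

The $r_k$ are morphisms on $\hat F$, so $\hat F^\circ$ is open in $\hat F$, and hence dense. By (8), $\hat F$ contains $\phi(A^{\mathbf j}(n))$. By Lemma 2(c) and (F3), $\hat F^\circ$ is contained in $A_{\mathrm{Gr}}^{\hat{\mathbf j}}(\hat n)$. This proves (9).

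By §5.1 and Lemma 1, the right side of (9) equals $\overline{A_{\mathrm{Gr}}^{\hat{\mathbf j}'}(\widehat{Rn})}$. Write $v'_k$ and $\nu'_k(\cdot)$ for the partial products and vertices belonging to $\mathbf j'$. Choose $x\in A^{\mathbf j}(n)\cap A^{\mathbf j'}(\theta n)$. Then (F1) gives
$$2\nu'_k(\theta n)=\mu_{v'_k}(\phi x)\ \succeq_{v'_k}\ 2\nu'_k(Rn)\qquad\text{for all }k.$$
Apply the counting principle to each function $\langle v'_k\omega_i,\nu'_k(\cdot)\rangle$. It gives $\nu'_k(\theta n)=\nu'_k(Rn)$ for all $k$. Hence $\theta n=Rn$, which proves Theorem (2). ∎

**Corollary** ([HSW]). *The moment polytope $\operatorname{conv}\{\nu:e_\nu\in\overline{A^{\mathbf j}(n)}\}$ is the MV polytope of $M$ with Lusztig datum $(\mathbf j,n)$.*

*Proof.* Every $w\in W^\tau$ is a partial product of some reduced word. By Theorem (2), the generic value $\nu_w$ of $\mu_w$ on $A^{\mathbf j}(n)$ is therefore the vertex of that MV polytope at $w$.

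We conclude as in [Kam, Lemma 2.3]. The closure of $A^{\mathbf j}(n)$ contains $e_{\nu_w}$, as a limit of a general point under the cocharacter $w(2\check\rho)$. Conversely, by (F1), any $e_\nu$ in the closure satisfies $\nu\succeq_w\nu_w$ for all $w\in W^\tau$. These inequalities define the MV polytope. ∎

## References

[ALRS] P. Achar, J. Lourenço, T. Richarz, S. Riche, *A modular ramified geometric Satake equivalence*, arXiv:2403.10651.

[BG] A. Braverman, D. Gaitsgory, *Crystals via the affine Grassmannian*, Duke Math. J. 107 (2001).

[BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001), 77–128.

[E] M. Ehrig, *MV-polytopes via affine buildings*, arXiv:0903.3744.

[H] J. Hong, *Mirković–Vilonen cycles and polytopes for a symmetric pair*, arXiv:0711.0070.

[HSW] J. Hong, L. Shen, D. Weng, *Combinatorics of Mirković–Vilonen cycles in twisted affine Grassmannians*, arXiv:2610.04730.

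[Kam] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010); arXiv:math/0501365.

[Kas] M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. 194 (1996).

[L] G. Lusztig, *Piecewise linear parametrization of canonical bases*, arXiv:0807.2824.

[Mc] P. J. McNamara, *Metaplectic Whittaker functions and crystal bases*, arXiv:0907.2675.

[MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).

[NS] S. Naito, D. Sagaki, *A modification of the Anderson–Mirković conjecture for Mirković–Vilonen polytopes in types B and C*, arXiv:0711.0071.

[S] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. RIMS 30 (1994).

[vdH] T. van den Hove, *The integral motivic Satake equivalence for ramified groups*, arXiv:2404.15694.

[Z] X. Zhu, *An introduction to affine Grassmannians and the geometric Satake equivalence*, IAS/Park City Math. Ser. 24 (2017).
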